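\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HIP}{\mathrm{HIP}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}

\begin{document}

\title{Halves of inseparable pairs without sharps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every non-Borel $\bPi^1_1$ set is half of a Borel inseparable pair of $\bPi^1_1$ sets if $\omega_1$ is inaccessible to reals, and also in an iterated Sacks extension of $L$. So this statement does not imply $\bPi^1_1$-determinacy, which answers a question of Miller. When $\mathfrak{b}>\aleph_1$, it is equivalent to the perfect set property for $\bPi^1_1$ sets.
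\end{abstract}

\section{Introduction}

Two disjoint sets of reals are \emph{inseparable} iff no Borel set contains one of them and misses the other. It is classical that inseparable pairs of $\bPi^1_1$ sets exist. Dashiell asked whether every non-Borel $\bPi^1_1$ set occurs in such a pair. We write $\HIP$ (``half of an inseparable pair'') for the positive answer:
\begin{quote}
For every non-Borel $\bPi^1_1$ set $A$ there is a $\bPi^1_1$ set $B$ such that $A$ and $B$ are disjoint and inseparable.
\end{quote}
Miller \cite{miller} derived $\HIP$ from $\bPi^1_1$-determinacy by means of a theorem of Steel \cite{steel}, and refuted it under $V=L$. He then asked whether $\HIP$ implies $\bPi^1_1$-determinacy \cite[Question 5]{miller}. There is a precedent for such a reversal. By Steel \cite{steel} and Harrington \cite{harrington}, $\bPi^1_1$-determinacy holds iff all non-Borel $\bPi^1_1$ sets are Borel isomorphic.

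The answer is no. We will show that $\HIP$ already follows from the perfect set property for $\bPi^1_1$ sets (Corollary~\ref{cor:psp}). This hypothesis cannot be weakened when $\mathfrak b>\aleph_1$ (Theorem~\ref{thm:equiv}). Without the assumption on $\mathfrak b$, no large cardinal is needed: $\HIP$ holds after iterating Sacks forcing $\omega_1$ times over $L$ (Theorem~\ref{thm:sacks}). To our knowledge, no model of $\HIP$ without $\bPi^1_1$-determinacy was known before. The last section shows that the first of these results does not extend to $\bSigma^1_2$.

In both positive results the missing half is given by the same formula. If $A$ is $\Pi^1_1(a)$, it is
\[
\{x\notin A:\omega_1^{a,x}<\omega_1^{a,x,z}\}
\]
for a suitably generic real $z$. The proof from the perfect set property combines two known devices. One is the method of Kumabe and Slaman for proving Posner--Robinson theorems \cite{posner-robinson,shore-slaman}, which hides information in a generic real so that a prescribed real $x$ can read it. The other is Stern's \cite{stern}: a Borel code of rank $\beta$ in a collapse of $L[a]$ is averaged to a code of about the same rank in $L[a]$, where there are few such codes. We average over a forcing that varies with $x$, which allows the two devices to be used together.

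\section{Backgrounds and preliminaries}

We work in ZFC and put $\R=2^\omega$. All uncountable Polish spaces are Borel isomorphic, so $\HIP$ for $\R$ is equivalent to $\HIP$ for any of them. $\WO$ is the set of codes for countable ordinals, and $|w|$ is the ordinal coded by $w$. We use the absoluteness theorems of Mostowski and Shoenfield freely.

\subsection{Admissible ordinals}

$\omega_1^x$ is the least $\alpha>\omega$ such that $L_\alpha[x]$ is admissible. A list of reals in the superscript stands for their join. The reals of $L_{\omega_1^x}[x]$ are the $\Delta^1_1(x)$ reals, and every $\Delta^1_1(x)$ wellfounded relation on $\omega$ has rank less than $\omega_1^x$. By the Spector--Gandy theorem, $\{x:L_{\omega_1^{y,x}}[y,x]\models\varphi(y,x)\}$ is $\Pi^1_1(y)$ whenever $\varphi$ is $\Sigma_1$. See \cite{sacks} for these facts.

For $a,z\in\R$ and $\gamma<\omega_1$, put
\[
X^a_\gamma=\{x:\omega_1^{a,x}\le\gamma\},\qquad
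N^a_z=\{x:\omega_1^{a,x}<\omega_1^{a,x,z}\}.
\]
The sets $X^a_\gamma$ increase with $\gamma$ and cover $\R$.

\begin{lemma}\label{lem:complexity}
Suppose $A$ is $\Pi^1_1(a)$.
\begin{enumerate}
\item $N^a_z\setminus A$ is $\Pi^1_1(a,z)$.
\item Suppose $w\in\WO$ and $|w|=\gamma$. Then $X^a_\gamma$ and $A\cap X^a_\gamma$ are $\Delta^1_1(a,w)$, and $N^a_z\cap X^a_\gamma$ is $\Delta^1_1(a,z,w)$, uniformly in the parameters.
\end{enumerate}
\end{lemma}
\begin{proof}
There are linear orderings $<_x$, uniformly recursive in $(a,x)$, such that $x\in A$ iff $<_x$ is a wellordering. If $\alpha>\omega$ and $L_\alpha[a,x]$ is admissible, then $x\in A$ iff $L_\alpha[a,x]$ contains an isomorphism between $<_x$ and an ordinal.

Thus $x\in N^a_z\setminus A$ iff there is $\alpha$ with $\omega<\alpha<\omega_1^{a,x,z}$ such that $L_\alpha[a,x]$ is admissible and contains no such isomorphism. This is $\Sigma_1$ over $L_{\omega_1^{a,x,z}}[a,x,z]$, which gives 1.

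For 2, note that $x\in N^a_z$ iff $L_{\omega_1^{a,x}}[a,x,z]$ is not admissible. So membership of $x$ in each of the three sets is read off from the theories of $L_\alpha[a,x]$ and $L_\alpha[a,x,z]$ for $\alpha\le\gamma$. These are uniformly $\Delta^1_1$ in $(a,x,w)$ and in $(a,x,z,w)$ respectively.
\end{proof}

\subsection{Inaccessibility to reals}

\begin{theorem}[G\"odel, Specker, Solovay, Mansfield; see {\cite[\S\S11--14]{kanamori}}]\label{thm:psp}
The following are equivalent.
\begin{enumerate}
\item $\omega_1$ is inaccessible in $L[a]$ for every real $a$.
\item Every uncountable $\bPi^1_1$ set has a perfect subset.
\end{enumerate}
If they fail, there is a $\bPi^1_1$ set of cardinality $\aleph_1$ with no perfect subset.
\end{theorem}

If 1 holds, $\omega_1$ is said to be \emph{inaccessible to reals}. In that case $V_\theta\cap L[a]$ is countable for all $a\in\R$ and $\theta<\omega_1$. In particular, if a poset in $L[a]$ has countable rank, then each of its conditions belongs to a filter in $V$ that is generic over $L[a]$.

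\subsection{Borel codes as sets}

It is important for us that Borel codes be built from sets of codes, rather than from sequences of codes. Let $\C_0$ be the collection of clopen subsets of $\R$. We identify these with their finite descriptions and treat them as urelements. For $\xi>0$, let $\C_\xi$ be the power set of $\bigcup_{\eta<\xi}\C_\eta$. Put
\[
[c]=c\quad\text{for }c\in\C_0,\qquad
[c]=\bigcup_{d\in c}(\R\setminus[d])\quad\text{for }c\in\C_\xi,\ \xi>0 .
\]
For $1\le\xi<\omega_1$, the $\bSigma^0_\xi$ sets are exactly the sets $[c]$ with $c\in\C_\xi$ hereditarily countable. The relation $x\in[c]$ is absolute for transitive models of ZFC.

If $\omega_1$ is inaccessible to reals and $\xi<\omega_1$, then $L[a]\cap\bigcup_{\eta\le\xi}\C_\eta$ is countable. Hence $\C_\xi\cap L[a]$ is a countable set of hereditarily countable codes.

\subsection{Category and Sacks forcing}

We need two facts on Baire category.

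\begin{theorem}[Montgomery, Novikov, {\cite[16.1]{kechris}}]\label{thm:category}
If $X,Y$ are Polish and $E\subseteq X\times Y$ is Borel, then $\{x:E_x\text{ is comeager in }Y\}$ is Borel.
\end{theorem}

\begin{theorem}[Effective Baire property, \cite{kechris-category}]\label{thm:effective}
Suppose $T\in\Delta^1_1(r)$ is a perfect tree and $Y\subseteq[T]$ is $\Delta^1_1(r)$ and comeager in $[T]$. Then $Y$ contains the intersection of a $\Delta^1_1(r)$ sequence of dense open subsets of $[T]$. Consequently, $[S]\subseteq Y$ for some perfect tree $S\in\Delta^1_1(r)$.
\end{theorem}

Sacks forcing consists of the perfect subtrees of $2^{<\omega}$, ordered by inclusion. If $T$ forces that $\dot c$ is a real, then there are $T'\subseteq T$ and a continuous $h:[T']\to\R$ such that $T'$ forces $\dot c=h(\dot z)$, where $\dot z$ names the generic real.

Let $\mathbb S_\lambda$ be the countable support iteration of Sacks forcing of length $\lambda$. We use the following facts from \cite{baumgartner-laver}. $\mathbb S_\lambda$ preserves $\omega_1$. Each real added by $\mathbb S_{\omega_1}$ appears at a countable stage. Over any such stage, the rest of the iteration is equivalent to $\mathbb S_{\omega_1}$ as computed there.

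\begin{theorem}[\cite{kanovei}, {\cite[Chapters 1, 3, 7]{cpa}}]\label{thm:prism}
Suppose $p\in\mathbb S_{\omega_1}$ forces that $\dot c$ is a real. Then there are a countable $\alpha\geq 1$ and a continuous $h:\R^\alpha\to\R$ such that for every nonmeager Borel $Z\subseteq\R^\alpha$, some $q\le p$ forces $\dot c\in h[Z]$.
\end{theorem}

This is the conjunction of two results in the references. First, $\dot c$ is read continuously on an iterated perfect set below $p$. That set is the range of a projection-keeping embedding of $\R^\alpha$, and the image of a product of perfect sets under the embedding is again a condition. Second, every nonmeager Borel subset of $\R^\alpha$ contains a product of perfect sets.

\section{$\HIP$ and the perfect set property}

In Sections~\ref{sec:average}--\ref{sec:half} we assume that $\omega_1$ is inaccessible to reals. Fix $a\in\R$. Put $M=L[a]$ and $M[x]=L[a,x]$. The superscript $a$ is dropped from $X^a_\gamma$ and $N^a_z$.

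\subsection{Averaging a name for a code}\label{sec:average}

Suppose $R\in M$ is a poset of countable rank with greatest element $1_R$. Suppose $(K_r)_{r\in R}\in M$ is a family of clopen sets with $K_{1_R}=\R$. For $x\in\R$, put
\[
R_x=\{r\in R:x\in K_r\},
\]
with the ordering inherited from $R$. So $R_x\in M[x]$.

\begin{definition}
$x$ is \emph{regular} iff for every dense set $E\subseteq R$ in $M$, $E\cap R_x$ is dense in $R_x$.
\end{definition}

If $x$ is regular and $G\subseteq R_x$ is generic over $M[x]$, then the upward closure $\bar G$ of $G$ in $R$ is generic over $M$. For an $R$-name $\dot c\in M$ and $r\in R_x$, we write
\[
r\Vdash_x x\in[\dot c]
\]
iff $r$ forces in $R_x$, over $M[x]$, that $x\in[\dot c^{\bar G}]$. Similarly for $r\Vdash_x x\notin[\dot c]$. The symbol $\Vdash$ without a subscript refers to forcing with $R$ over $M$.

\begin{lemma}\label{lem:average}
Suppose $\beta<\omega_1$ and $1_R\Vdash\dot c_0\in\C_\beta$. Then there is $e\in\C_{1+\beta}\cap M$ such that for every regular $x$,
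\[
x\in[e]\iff\exists r\in R_x\ (r\Vdash_x x\in[\dot c_0]).
\]
\end{lemma}
\begin{proof}
Fix a set $\mathcal N\in M$ of $R$-names such that $\dot c_0\in\mathcal N$ and, in every $R$-generic extension of $M$, each member of $\bigcup_{\xi\le\beta}\C_\xi$ is the value of a name in $\mathcal N$. Working in $M$, we define a code $e(r,\dot c,\xi)\in\C_{1+\xi}$ whenever $\xi\le\beta$, $\dot c\in\mathcal N$ and $r\Vdash\dot c\in\C_\xi$. The definition is by recursion on $\xi$. Put
\[
e(r,\dot c,0)=\{\R\setminus(K_{r'}\cap C):r'\le r,\ C\in\C_0,\ r'\Vdash\dot c=\check C\}.
\]
For $\xi>0$, put
\[
e(r,\dot c,\xi)=\{e(r',\dot d,\eta)\cup\{K_{r'}\}:
r'\le r,\ \eta<\xi,\ \dot d\in\mathcal N,\ r'\Vdash\dot d\in\dot c\cap\C_\eta\}.
\]
With the same ranges for the indices, this gives
\begin{align*}
[e(r,\dot c,0)]&=\bigcup_{r',C}(K_{r'}\cap C),\\
[e(r,\dot c,\xi)]&=\bigcup_{r',\eta,\dot d}\bigl(K_{r'}\setminus[e(r',\dot d,\eta)]\bigr)\qquad(\xi>0).
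\end{align*}
Fix a regular $x$. We show by induction on $\xi$ that
\begin{equation}\label{eq:average}
x\in[e(r,\dot c,\xi)]\iff\exists r'\le r\ (r'\in R_x\wedge r'\Vdash_x x\in[\dot c]).
\end{equation}
The lemma then follows with $e=e(1_R,\dot c_0,\beta)$.

For $\xi=0$, the direction $\Rightarrow$ is immediate. Conversely, a witness $r'$ to the right hand side has, by regularity, an extension $r''\in R_x$ with $r''\Vdash\dot c=\check C$ for some $C\in\C_0$. Then $x\in K_{r''}\cap C$.

Now suppose $\xi>0$. If $x\in K_{r'}\setminus[e(r',\dot d,\eta)]$ for some $r',\eta,\dot d$ as above, then $r'\in R_x$. By induction, no extension of $r'$ in $R_x$ forces $x\in[\dot d]$. So $r'\Vdash_x x\notin[\dot d]$. As $r'\Vdash\dot d\in\dot c$, we get $r'\Vdash_x x\in[\dot c]$.

Conversely, suppose $r'\le r$, $r'\in R_x$ and $r'\Vdash_x x\in[\dot c]$. Let $G\subseteq R_x$ be generic over $M[x]$ with $r'\in G$. There are $\eta<\xi$ and $\dot d\in\mathcal N$ such that $\dot d^{\bar G}\in\dot c^{\bar G}\cap\C_\eta$ and $x\notin[\dot d^{\bar G}]$. Since $G$ generates $\bar G$, the forcing theorems over $M$ and over $M[x]$ provide a single $r''\in G$ below $r'$ such that
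\[
r''\Vdash\dot d\in\dot c\cap\C_\eta\qquad\text{and}\qquad r''\Vdash_x x\notin[\dot d].
\]
By induction, $x\notin[e(r'',\dot d,\eta)]$. Also $x\in K_{r''}$. Hence $x\in[e(r,\dot c,\xi)]$.
\end{proof}

The rank of $e$ does not depend on $R$. This is what will allow us to compare the codes that come from collapsing different ordinals.

\subsection{Coding a collapse along a real}\label{sec:coding}

Let $\PP\in M$ be the almost disjoint forcing \cite{jensen-solovay} for the branches of $2^{<\omega}$. A condition is a pair $(s,F)$, where $s\subseteq2^{<\omega}$ and $F\subseteq\R\cap M$ are finite. We have $(s',F')\le(s,F)$ iff $s\subseteq s'$, $F\subseteq F'$, and no member of $s'\setminus s$ is an initial segment of a member of $F$. Let $\dot z$ name the union of the first coordinates of the generic filter, regarded as a real.

For $s\subseteq2^{<\omega}$ and $x\in\R$, let $m_0<m_1<\cdots$ list those $m$ for which $x\res m\in s$, and put
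\[
u(s,x)=(m_0\bmod 2,\ m_1\bmod 2,\ \dots).
\]
So $u(s,x)$ is a finite or infinite binary sequence, recursive in $(s,x)$.

Fix an infinite $\gamma<\omega_1$ and a condition $p_0=(s_0,F_0)\in\PP$. Let $\dot g$ be the $\coll(\omega,\gamma)$-name for the generic surjection from $\omega$ onto $\gamma$. Let $\dot w$ name the real that codes the relation $\{(m,n):\dot g(m)<\dot g(n)\}$. This relation is wellfounded of rank $\gamma$.

We apply the definitions of Section~\ref{sec:average} to
\begin{align*}
R&=\{(s,F,t):(s,F)\le p_0,\ t\in\coll(\omega,\gamma)\},\\
K_{(s,F,t)}&=\{x:t\text{ forces that }u(s\setminus s_0,x)\text{ is an initial segment of }\dot w\},
\end{align*}
where $R$ has the product ordering. As $s$ is finite, $u(s\setminus s_0,x)$ depends on only finitely many values of $x$. So each $K_r$ is clopen, and clearly $K_{1_R}=\R$.

The next lemma is the compactness argument of Kumabe and Slaman (cf.\ \cite{shore-slaman}) in our setting.

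\begin{lemma}\label{lem:regular}
Every real is regular.
\end{lemma}
\begin{proof}
Let $x\in\R$, let $E\in M$ be dense in $R$, and let $r=(s,F,t)\in R_x$. Put
\[
\mathcal T=\{s'\setminus s:(s',F',t')\in E\text{ for some }F',t'\text{ with }(s',F',t')\le r\},
\]
and
\[
H=\{y\in\R:\text{every member of }\mathcal T\text{ contains an initial segment of }y\}.
\]
$H$ is an intersection of clopen sets and has a code in $M$. If $H$ were nonempty, its leftmost member $y$ would be in $M$. Then $(s,F\cup\{y\},t)$ would be a condition with no extension in $E$, contrary to density. So $H=\emptyset$.

In particular, $x\notin H$. Hence there is $r'=(s',F',t')\le r$ in $E$ such that $s'\setminus s$ contains no initial segment of $x$. Then $u(s'\setminus s_0,x)=u(s\setminus s_0,x)$ and $t'\le t$, so $r'\in R_x$.
\end{proof}

\begin{lemma}\label{lem:code}
Suppose $x\notin M$ and $G\subseteq R_x$ is generic over $M[x]$. Put $z'=\dot z^{\bar G}$. Then $\gamma<\omega_1^{x,z'}$. In particular, if $x\in X_\gamma$, then $x\in N_{z'}$.
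\end{lemma}
\begin{proof}
Suppose $(s,F,t)\in R_x$, and let $n$ be the length of $u(s\setminus s_0,x)$. Take $t'\le t$ that decides $\dot w(n)$, say with value $i$. Since $x\notin F$, there is $m\equiv i\pmod 2$ that exceeds the lengths of all members of $s$ and satisfies $x\res m\ne y\res m$ for all $y\in F$. Then $(s\cup\{x\res m\},F,t')$ extends $(s,F,t)$ and belongs to $R_x$.

By genericity, $u(z'\setminus s_0,x)$ is therefore infinite. For any $n$, the $n$ shortest initial segments of $x$ in $z'\setminus s_0$ all occur in one condition of $G$. That condition lies in $R_x$, so the first $n$ values of $u(z'\setminus s_0,x)$ are those of $\dot w^{\bar G}$. Thus
\[
u(z'\setminus s_0,x)=\dot w^{\bar G},
\]
and $(x,z')$ computes a wellfounded relation of rank $\gamma$.
\end{proof}

\subsection{The other half}\label{sec:half}

\begin{theorem}\label{thm:main}
Assume that $\omega_1$ is inaccessible to reals. Suppose $G_0\subseteq\PP$ is generic over $L[a]$, and put $z=\dot z^{G_0}$. Suppose $A$ is $\Pi^1_1(a)$ and there is a Borel set $D$ with
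\[
D\cap N_z=A\cap N_z.
\]
Then $A$ is Borel.
\end{theorem}
\begin{proof}
Let $\beta\geq1$ be countable with $D\in\bSigma^0_\beta$. We first show that for each $\gamma$ with $\max(\beta,\omega)\le\gamma<\omega_1$ there is $e_\gamma\in\C_{1+\beta}\cap M$ such that
\begin{equation}\label{eq:local}
\forall x\in X_\gamma\setminus M\ \ (x\in A\iff x\in[e_\gamma]).
\end{equation}

Fix $\gamma$. Let $\varphi(y,c)$ be the statement
\begin{quote}
$c\in\C_\beta$ is hereditarily countable, and $[c]\cap N_y\cap X_\gamma=A\cap N_y\cap X_\gamma$.
\end{quote}
By Lemma~\ref{lem:complexity}, $\varphi(y,c)$ is a $\Pi^1_1$ statement about $a$, $y$ and reals coding $\beta$, $\gamma$ and $c$. The set $D$ shows that $\exists c\,\varphi(z,c)$ holds in $V$. By Shoenfield absoluteness, it holds in $M[G_0][g]$ for every $g\in V$ that is $\coll(\omega,\gamma)$-generic over $M[G_0]$. Such $g$ exist through every condition. Hence there is $p_0\in G_0$ such that $(p_0,\emptyset)$ forces $\exists c\,\varphi(\dot z,c)$ in $\PP\times\coll(\omega,\gamma)$ over $M$.

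Define $R$ and $(K_r)_{r\in R}$ from $\gamma$ and $p_0$ as in Section~\ref{sec:coding}. Choose an $R$-name $\dot c_0\in M$ such that
\[
1_R\Vdash\varphi(\dot z,\dot c_0).
\]
Let $e_\gamma$ be the code that Lemma~\ref{lem:average} provides for $\dot c_0$.

To verify \eqref{eq:local}, let $x\in X_\gamma\setminus M$. By Lemma~\ref{lem:regular}, $x$ is regular. Let $G\subseteq R_x$ be any filter in $V$ that is generic over $M[x]$. Put $z'=\dot z^{\bar G}$ and $c=\dot c_0^{\bar G}$. Then $\varphi(z',c)$ holds in $M[\bar G]$. Since $\gamma$ is countable there, $\varphi(z',c)$ holds in $V$. By Lemma~\ref{lem:code}, $x\in N_{z'}\cap X_\gamma$. Therefore
\[
x\in[c]\iff x\in A.
\]
As $G$ was arbitrary, $1_R\Vdash_x x\in[\dot c_0]$ if $x\in A$, and $1_R\Vdash_x x\notin[\dot c_0]$ if $x\notin A$. Now \eqref{eq:local} follows from Lemma~\ref{lem:average}.

The set $\C_{1+\beta}\cap M$ is countable. So there is a single $e$ with $e_\gamma=e$ for unboundedly many $\gamma<\omega_1$. The sets $X_\gamma$ increase and cover $\R$, so \eqref{eq:local} gives
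\[
A\setminus M=[e]\setminus M.
\]
Since $e$ is hereditarily countable, $[e]$ is Borel. Since $\R\cap M$ is countable, $A$ is Borel too.
\end{proof}

\begin{corollary}\label{cor:psp}
Assume that every uncountable $\bPi^1_1$ set has a perfect subset. Then $\HIP$ holds.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:psp}, $\omega_1$ is inaccessible to reals. Let $A$ be $\Pi^1_1(a)$ and not Borel. There is a $\PP$-generic filter over $L[a]$; let $z$ be its generic real. By Lemma~\ref{lem:complexity}, $B=N^a_z\setminus A$ is $\bPi^1_1$. A Borel set $D$ with $A\subseteq D$ and $D\cap B=\emptyset$ would satisfy $D\cap N^a_z=A\cap N^a_z$, contradicting Theorem~\ref{thm:main}.
\end{proof}

In particular, $\HIP$ holds in the Levy collapse of an inaccessible cardinal to $\omega_1$ over $L$. In that model $0^\#$ does not exist, so $\bPi^1_1$-determinacy fails by Harrington \cite{harrington}.

\subsection{The converse}

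We now drop the assumption on $\omega_1$. Recall that $\mathfrak b>\aleph_1$ iff every subset of $\omega^\omega$ of cardinality $\aleph_1$ is contained in a $\sigma$-compact set. This follows from Martin's Axiom for $\aleph_1$ dense sets. The converse of Corollary~\ref{cor:psp} is a routine application of this covering property.

\begin{theorem}\label{thm:equiv}
Assume $\mathfrak b>\aleph_1$. The following are equivalent.
\begin{enumerate}
\item $\HIP$.
\item Every uncountable $\bPi^1_1$ set has a perfect subset.
\end{enumerate}
\end{theorem}
\begin{proof}
2 $\Rightarrow$ 1 is Corollary~\ref{cor:psp}.

1 $\Rightarrow$ 2: Suppose 2 fails. By Theorem~\ref{thm:psp}, there is a $\bPi^1_1$ set $A$ of cardinality $\aleph_1$ with no perfect subset. Such a set is not Borel. Let $B$ be any $\bPi^1_1$ set disjoint from $A$. Then $\R\setminus B$ is the range of a continuous $f:\omega^\omega\to\R$. Choose one $f$-preimage of each member of $A$, and cover the chosen points by a $\sigma$-compact set $K\subseteq\omega^\omega$. Then $f[K]$ is an $F_\sigma$ set that contains $A$ and misses $B$. So $\HIP$ fails.
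\end{proof}

\section{$\HIP$ without large cardinals}

When $\omega_1=\omega_1^{L[a]}$, the counting of codes in Theorem~\ref{thm:main} is not available. We use Sacks forcing instead. One Sacks real supplies the other half, and later ones do not separate the pair.

For $1\le\beta<\omega_1$, let $U^\beta\subseteq\R\times\R$ be the standard universal $\bSigma^0_\beta$ set, constructed from a code for $\beta$. Its reinterpretation in an outer model is universal there. Put $U^\beta_c=\{x:(c,x)\in U^\beta\}$.

\subsection{Creating a pair}

\begin{lemma}\label{lem:create}
Assume $V=L[a]$. Suppose $A$ is $\Pi^1_1(a)$ and not Borel, and $z$ is Sacks generic over $V$. Then $A$ and $N^a_z\setminus A$ are inseparable in $V[z]$.
\end{lemma}
\begin{proof}
Suppose not. As $\omega_1$ is preserved, there are a perfect tree $T$, an ordinal $\beta<\omega_1$ and a continuous $h:[T]\to\R$ such that $T$ forces
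\begin{equation}\label{eq:sacks}
A\subseteq U^\beta_{h(\dot z)}\qquad\text{and}\qquad U^\beta_{h(\dot z)}\cap(N^a_{\dot z}\setminus A)=\emptyset .
\end{equation}
We work in $V$. For $x\in\R$, put
\[
Y_x=\{y\in[T]:x\in U^\beta_{h(y)}\},
\]
and let $D=\{x:Y_x\text{ is comeager in }[T]\}$. By Theorem~\ref{thm:category}, $D$ is Borel.

We have $A\subseteq D$. Indeed, if $x\notin D$, then $[T]\setminus Y_x$ is an uncountable Borel set, so it contains $[T']$ for some perfect $T'\subseteq T$. This $T'$ forces $x\notin U^\beta_{h(\dot z)}$. Hence $x\notin A$ by \eqref{eq:sacks}.

Let $b$ be a real that codes $T$, $h$ and $U^\beta$, and let $\delta<\omega_1$ be such that $b\in L_\delta[a]$. If $D\setminus X^a_\delta$ were contained in $A$, then
\[
A=(A\cap X^a_\delta)\cup(D\setminus X^a_\delta)
\]
would be Borel by Lemma~\ref{lem:complexity}. So we can fix
\[
x\in D\setminus A\qquad\text{with}\qquad\omega_1^{a,x}>\delta .
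\]
Then $b\in\Delta^1_1(a,x)$. Hence $T$ and $Y_x$ are $\Delta^1_1(a,x)$. By Theorem~\ref{thm:effective}, there is a perfect tree $S\in\Delta^1_1(a,x)$ with $[S]\subseteq Y_x$.

Let $\pi:\R\to[S]$ be the canonical homeomorphism, which is recursive in $S$. Pick $w\in\WO$ with $|w|=\omega_1^{a,x}$. Let $S'\subseteq S$ be the perfect tree with
\[
[S']=\{\pi(w\oplus v):v\in\R\}.
\]
$S'$ forces that $w$ is recursive in $(S,\dot z)$, and so that $w\in\Delta^1_1(a,x,\dot z)$. It follows that $S'$ forces $x\in N^a_{\dot z}\setminus A$. On the other hand, $[S']\subseteq Y_x$, so $S'$ forces $x\in U^\beta_{h(\dot z)}$. As $S'\subseteq T$, this contradicts \eqref{eq:sacks}.
\end{proof}

\subsection{Preserving a pair}

\begin{lemma}\label{lem:preserve}
Suppose $A,B$ are disjoint and inseparable $\bPi^1_1$ sets. Then their reinterpretations are disjoint and inseparable in every $\mathbb S_{\omega_1}$-generic extension.
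\end{lemma}
\begin{proof}
Disjointness is $\bPi^1_2$, hence absolute. Suppose that some $p$ forces $A\subseteq U^\beta_{\dot c}$ and $B\cap U^\beta_{\dot c}=\emptyset$, where $\beta<\omega_1$. Let $h:\R^\alpha\to\R$ be given by Theorem~\ref{thm:prism}. In the ground model, put
\[
Y_x=\{y\in\R^\alpha:x\in U^\beta_{h(y)}\},\qquad D=\{x:Y_x\text{ is comeager}\}.
\]
By Theorem~\ref{thm:category}, $D$ is Borel.

If $x\notin D$, then $Z=\R^\alpha\setminus Y_x$ is nonmeager, so some $q\le p$ forces $\dot c\in h[Z]$. This $q$ forces $x\notin U^\beta_{\dot c}$, and therefore $x\notin A$. If $x\in D$, the same argument with $Z=Y_x$ gives $q\le p$ that forces $x\in U^\beta_{\dot c}$, and therefore $x\notin B$. Thus $A\subseteq D$ and $B\cap D=\emptyset$ in the ground model, a contradiction.
\end{proof}

Lemmas~\ref{lem:create} and \ref{lem:preserve} together yield a model of $\HIP$ from ZFC alone.

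\begin{theorem}\label{thm:sacks}
Suppose $G$ is $\mathbb S_{\omega_1}$-generic over $L$. Then $\HIP$ holds in $L[G]$, and $\bPi^1_1$-determinacy fails there. In particular, if ZFC is consistent, then $\HIP$ does not imply $\bPi^1_1$-determinacy.
\end{theorem}
\begin{proof}
Let $A$ be a non-Borel $\bPi^1_1$ set in $L[G]$. Its parameter lies in $L[G\res\xi]$ for some $\xi<\omega_1$. That model is generated over $L$ by its sequence of Sacks reals, and $\xi$ is countable in $L$. So there is a real $a$ such that $L[G\res\xi]=L[a]$ and $A$ is $\Pi^1_1(a)$. The set $A$ is not Borel in $L[a]$, since the statement that it equals a given Borel set is $\bPi^1_2$ and would persist to $L[G]$.

Let $z$ be the Sacks real added over $L[a]$ at stage $\xi$. By Lemmas~\ref{lem:complexity} and \ref{lem:create}, $A$ and $N^a_z\setminus A$ form an inseparable pair of $\bPi^1_1$ sets in $L[a][z]$. Since $L[G]$ is an $\mathbb S_{\omega_1}$-generic extension of $L[a][z]$, Lemma~\ref{lem:preserve} shows that the pair is inseparable in $L[G]$.

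Finally, $0^\#$ does not exist in a set generic extension of $L$. So $\bPi^1_1$-determinacy fails in $L[G]$ by \cite{harrington}.
\end{proof}

In this model $\omega_1=\omega_1^L$, so the perfect set property for $\bPi^1_1$ sets fails. Hence the assumption $\mathfrak b>\aleph_1$ cannot be omitted from Theorem~\ref{thm:equiv}.

\section{The second level}

Our arguments depend on the fact that $\omega_1^{a,x}$ is recognized as soon as it is reached. The ordinal $\omega_1^{L[a,x]}$, which plays the corresponding part for $\Sigma^1_2(a)$ sets, has no such property. A standard use of Jensen's covering lemma shows that Corollary~\ref{cor:psp} in fact fails for $\bSigma^1_2$.

\begin{proposition}
Assume that $\omega_1$ is inaccessible to reals and that $a^\#$ does not exist for some real $a$. Then there is a $\bSigma^1_2$ set $A$, not $\bDelta^1_2$, which is separated by a Borel set from every $\bSigma^1_2$ set disjoint from it.
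\end{proposition}
\begin{proof}
Put $P=\{w\in\WO:|w|\text{ is a cardinal of }L[a]\}$ and $A=\R\setminus P$. Then $P$ is $\Pi^1_2(a)$, and the ordinals coded in $P$ are unbounded in $\omega_1$.

Suppose $B\subseteq P$ is $\Sigma^1_2(z)$, where $a$ is recursive in $z$. We claim that the ordinals coded in $B$ are bounded in $\omega_1$. Suppose otherwise, and put $\eta=\aleph_\omega^{L[z]}<\omega_1$. Let $g$ be $\coll(\omega,\eta)$-generic over $L[z]$. By Shoenfield absoluteness, there is $w\in B\cap L[z][g]$ with $|w|>\eta$. Therefore
\[
(\eta^+)^{L[a]}\le|w|<\omega_1^{L[z][g]}=(\eta^+)^{L[z]}.
\]
But $\eta$ is a singular cardinal of $L[z]$, and $a^\#$ does not exist. The covering lemma \cite{devlin-jensen}, relativized to $a$ and applied in $L[z]$, gives $(\eta^+)^{L[a]}=(\eta^+)^{L[z]}$. This contradiction proves the claim.

It follows that $P$ is not $\bSigma^1_2$, so $A$ is not $\bDelta^1_2$. It also follows that every $\bSigma^1_2$ subset of $P$ is contained in $\{w\in P:|w|<\gamma\}$ for some $\gamma<\omega_1$, and this set is Borel and disjoint from $A$.
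\end{proof}

\begin{remark}
Theorem~\ref{thm:equiv} characterizes $\HIP$ when $\mathfrak b>\aleph_1$. We leave open the problem of characterizing it when $\mathfrak b=\aleph_1$ and $\omega_1=\omega_1^L$. A test case is the extension of $L$ by $\aleph_1$ Cohen reals.
\end{remark}

\end{document}
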